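\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\dd}{\,\mathrm d}

\title{A Sharp Threshold for Linear Regression\\ under Missing or Corrupted Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
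We study $d$-dimensional Gaussian linear regression when an adversary may erase, or replace, an $\eta$-fraction of the entries in each coordinate. Diakonikolas, Diakonikolas, Kane, Lee and Pittas determined the optimal error outside the range $0.49/d\le\eta\le(2+o(1))/d$, and found it to be of the same order for the two adversaries. Inside that range their bounds differ by an unbounded factor. We show that the range contains two phase transitions, at exactly $\eta=1/(d+1)$ for erasures and $\eta=1/(2(d+1))$ for replacements. We give one formula for the optimal error across the whole parameter range. It is tight up to constants at any fixed relative distance from the threshold, and up to logarithms near it. Without noise, the error jumps at the threshold from $0$ to about $\|\beta\|/d$, and then grows as the fourth root of the excess budget. Between the two thresholds, knowing the corruption locations can reduce the error by an arbitrarily large factor.
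\end{abstract}

\section{Introduction}

Data are often damaged one entry at a time, as when a single sensor fails or a single survey question is skipped. A damaged entry may be \emph{missing}, in which case the learner sees where it was. It may instead be \emph{corrupted}, in which case the learner does not. We compare these two kinds of damage in the following setting of \cite{DDKLP}.

\begin{definition}[Linear regression]
For $\beta\in\R^d$ and $\sigma\ge0$, let $P_\beta$ be the law of $Z=(X,y)\in\R^{d+1}$, where $y=\beta^\top X+\xi$ and $X\sim\cN(0,I_d)$, $\xi\sim\cN(0,\sigma^2)$ are independent.
\end{definition}

\begin{definition}[Erasures and replacements]
An adversary inspects $n$ independent samples from $P_\beta$. In each of the $d+1$ coordinates it selects at most $\eta n$ entries. In the \emph{erasure} model these entries become $\perp$. In the \emph{replacement} model they become arbitrary real numbers, and the selection is hidden.
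\end{definition}

\begin{definition}[Optimal error]
Fix a model and known parameters $d,\eta,\sigma,b$. Then $\err$ is the infimum of all $x$ for which some estimator satisfies $\Pr[\|\hat\beta-\beta\|>x]\to0$ as $n\to\infty$, uniformly over $\|\beta\|\le b$ and over adversaries.
\end{definition}

The work \cite{DDKLP} finds the order of $\err$ for most parameters. It leaves open the range in which the budget amounts to roughly one entry per sample. We therefore ask:
\begin{center}
\emph{What is the optimal error when $\eta d$ is of constant order?}
\end{center}
Wherever the bounds of \cite{DDKLP} match, they show that the two models are equally hard. This suggests a second question:
\begin{center}
\emph{Are erasures as harmful as replacements for every value of $\eta$?}
\end{center}
The answer to the second question turns out to be no.

\subsection{Our Results}

We first record the best previous bounds. They are not used in our proofs.

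\begin{fact}[{\cite[Fact 1.4 and Theorem 1.5]{DDKLP}}]
Under replacements, one can achieve error $b$, error $O(\eta d\sigma)$ if $\eta<0.49/d$, and error $O(\eta\sqrt d(b+\sigma))$ if $\eta<0.24$. Under erasures, the error is $\Omega(\min(b,\eta\sqrt d\sigma))$ if $b\le\sigma$, is $\Omega(\min(\eta d\sigma,\eta\sqrt d\,b))$ if $\eta\le1/d$, is $\Omega(c\eta\sqrt d\,b)$ if $c\in(0,1)$ and $(2+c)/d\le\eta\le7/\sqrt d$, and is $\Omega(b)$ if $\eta\ge7/\sqrt d$.
\end{fact}

For $0.49/d\le\eta\le2/d$ and $b\ge\sqrt d\sigma$, this only places the error between $\Omega(\sigma)$ and $O(b/\sqrt d)$. To state our result, define the \emph{effective budget}
\[
\lambda=(d+1)\eta\quad\text{for erasures},\qquad \lambda=2(d+1)\eta\quad\text{for replacements},
\]
and put
\[
\rho=\min\Big\{1,\ \max\Big\{(\lambda-1)_+^{1/4},\ \Big(\frac{\sigma\sqrt d}{b}\Big)^{1/5},\ \frac1{\sqrt d}\Big\}\Big\},\qquad L=\log\frac e\rho,
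\]
\[
r(x)=\min\Big\{b,\ \ \frac{\lambda\sigma}{(1-\lambda)_+},\ \ \frac{\lambda(b+\sigma)}{\sqrt d}\,x\Big\}.
\]
The middle term of $r$ is read as $+\infty$ when $\lambda\ge1$.

\begin{theorem}[Optimal error; combined statement]\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds in both models, for all $d\ge2$, $\eta\in(0,1]$, $\sigma\ge0$ and $b>0$ with $(\lambda,\sigma)\ne(1,0)$:
\[
c\,r(\rho/L^2)\ \le\ \err\ \le\ C\,r(\rho L).
\]
More precisely:
\begin{enumerate}[label=(\alph*)]
\item (Lower bound) There are two regressors of norm exactly $b$, and a number $\alpha>0$, with the following property. For every $n$ and every algorithm, one of the two regressors and some adversary force error at least $c\,r(\rho/L^2)$ with probability at least $\frac12-(d+1)e^{-\alpha n}$.
\item (Upper bound) Some estimator has error at most $C\,r(\rho L)+o_\Pr(1)$ as $n\to\infty$, uniformly over $\|\beta\|\le b$ and over adversaries.
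\end{enumerate}
\end{theorem}

\begin{corollary}[Constant factors away from the threshold]\label{cor:const}
If $|\lambda-1|\ge c_0>0$, then $\err=\Theta(r(1))$, with constants depending only on $c_0$.
\end{corollary}
\begin{proof}
Since $\rho L\le1$, only the lower bound needs checking. If $\lambda\ge1+c_0$ or $b\le\sqrt d\sigma$, then $\rho$ is bounded below. Otherwise $\rho/L^2\gtrsim\rho^5\ge\sigma\sqrt d/b$. The last term of $r(\rho/L^2)$ is then $\Omega(\lambda\sigma)$, while the middle term is at most $\lambda\sigma/c_0$.
\end{proof}

When $b\le\sqrt d\sigma$ we have $\rho=L=1$, and the threshold plays no role. Table~\ref{tab} spells out the other case.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Parameter regime & Optimal error\\
\midrule
$0<\lambda\le1/2$ & $\Theta(\lambda\sigma)$\\
$1/2\le\lambda\le1-\varsigma/\rho_0$ & $\tilde\Theta\big(\sigma/(1-\lambda)\big)$\\
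$1-\varsigma/\rho_0\le\lambda\le1+\rho_0^4$ & $\tilde\Theta\big(\max\{\sigma^{1/5}(b/\sqrt d)^{4/5},\ b/d\}\big)$\\
$1+\rho_0^4\le\lambda\le2$ & $\tilde\Theta\big((\lambda-1)^{1/4}\,b/\sqrt d\big)$\\
$\lambda\ge2$ & $\Theta\big(\min\{b,\ \lambda b/\sqrt d\}\big)$\\
\bottomrule
\end{tabular}
\caption{The optimal error when $\varsigma:=\sigma\sqrt d/b\in(0,1]$. Here $\rho_0=\max\{\varsigma^{1/5},d^{-1/2}\}$, and $\tilde\Theta$ hides powers of $L$.}\label{tab}
\end{table}

We add three remarks on the statement. First, near $\lambda=1$ our two bounds may differ by a factor $O(L^3)$, and we do not know the correct power of $L$. One always has $L=O(\log d)$, and $L$ is bounded when $|\lambda-1|\ge c_0$ and $\lambda>1$. Second, part (a) must exclude the point $(\lambda,\sigma)=(1,0)$. There, if $n\equiv d\pmod{d+1}$, at least $d$ samples escape erasure and determine $\beta$. Third, the estimator in part (b) is not efficient in general. Below the erasure threshold, Proposition~\ref{prop:lad} gives a linear program with error $8\sigma/(1-\lambda)$ from $O(d/(1-\lambda)^4)$ samples.

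\paragraph{Erasures Can Be Much Easier than Replacements}
Let $\frac{0.51}{d+1}\le\eta\le\frac{0.99}{d+1}$ and $b\ge\sqrt d\sigma$. By Corollary~\ref{cor:const}, the optimal error is $\Theta(\sigma)$ under erasures and $\Theta(b/\sqrt d)$ under replacements. So the equivalence found in \cite{DDKLP} does not extend to the range left open there. In general, knowing the locations is worth a factor of two in $\eta$.

\paragraph{The Location of the Threshold}
For $\lambda<1$ the error is bounded independently of $b$. For every $\lambda>1$ it is $\Omega(b/d)$, even without noise (Proposition~\ref{prop:exact}). Thus an error that grows with $\|\beta\|$ becomes unavoidable exactly at $\lambda=1$.

\paragraph{Critical Exponents}
One might expect the simple formula $r(1)$ to hold for all $\lambda$. Theorem~\ref{thm:main} refutes this: for $\sigma=0$ and $\lambda=1+d^{-2}$, the error is $\tilde\Theta(b/d)$, whereas $r(1)\asymp b/\sqrt d$. The passage between these two values has exponent $1/4$ in $\lambda-1$ and exponent $1/5$ in $\sigma$.

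\subsection{Overview of Techniques}

As in \cite{LPRT,DDKLP}, the problem reduces to couplings of $P_\beta$ and $P_{\beta'}$ that rarely disagree in each coordinate. Take $\sigma=0$ and $b=1$ for this discussion, and let $\Delta=\|\beta-\beta'\|$. Every coupled pair must then disagree somewhere. A budget $\lambda=1+\kappa$ therefore forces all but a $\kappa$-fraction of pairs to disagree in \emph{exactly one} coordinate, and this coordinate must be almost uniformly distributed. The noiseless coupling of \cite{DDKLP} for small $\Delta$ uses at least two coordinates.

\paragraph{Changing one coordinate}
The core lemma of \cite{DDKLP} shifts the sum of a Gaussian block by $h$ while changing $1+h$ coordinates on average. For small $h$ we reduce this to $1+O(e^{-1/h^2})$.

\paragraph{A ramp of coefficients}
We take $\beta'$ to be a reflection of $\beta$, and restore the label by shifting one large block on which the two agree. A mass of order $\Delta$ is left over and has to be reflected. Doing so in one move changes many coordinates. We instead let the coefficients of $m$ small blocks form an arithmetic progression. The reflection then factors into $m$ moves, each of which changes one block and preserves the label. Each move is assigned to a different sample. The only extra cost comes from points that are asked to make more than one move. A second moment computation bounds this cost by $O((\Delta m)^2)$, up to logarithms. Balancing the budgets requires $m\approx\Delta d$, which gives $\kappa\approx\Delta^4d^2$.

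\paragraph{Why the exponent is $1/4$}
Let $t=(\beta-\beta')^\top X/\Delta$. While $t>0$, a move that changes only $X_j$ has the sign of $\beta_j+\beta'_j$. Hence a suitable linear statistic $U$ can only increase. Mass can leave an upper tail of $U$ of probability $q$ in just two ways. It can change several coordinates, which has probability $O(\kappa)$. Or it can pass through $t\approx0$, which inside that tail has probability $O(q^2)$. This leads to $\Delta q\lesssim(q^2+\kappa)/(d\Delta)$, up to logarithms, and we choose $q\approx\sqrt\kappa$.

\subsection{Preliminaries}

The letters $c,C$ and the symbols $O,\lesssim$ refer to absolute constants. We write $G$ for a standard Gaussian variable, and $N$ for the number of coordinates in which two coupled vectors differ. We identify absolutely continuous measures with their densities.

For $\beta\ne\beta'$, let $\Delta=\|\beta-\beta'\|$, $T=D_{\rm TV}(P_\beta,P_{\beta'})$ and $\gamma=1-T$. Conditioning on $X$ gives $\gamma=\Pr[|\xi|>\Delta|G|/2]$, with $G$ independent of $\xi$. Hence
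\begin{equation}\label{eq:tv}
T=\frac2\pi\arctan\frac{\Delta}{2\sigma},\qquad T\le\frac\Delta{\pi\sigma},\qquad \gamma\le\frac{2\sigma}\Delta.
\end{equation}
If $\Delta\ge2\sigma$, then also $T\ge1/2$ and $\gamma\ge\sigma/\Delta$.

Let $D_{k,s}$ be the law of $\cN(0,I_k)$ conditioned on the coordinates summing to $s$.

\begin{fact}[{\cite[Lemma 3.1]{DDKLP}}]\label{fact:old}
For all $k,s,s'$, there is a coupling of $D_{k,s}$ and $D_{k,s'}$ with $\E N\le1+|s-s'|$.
\end{fact}

\begin{fact}\label{fact:tail}
Let $G_1,\dots,G_k$ be centered Gaussians of variance at most $1$, and let $E_j$ be events with $\sum_j\Pr[E_j]\le p\le1$. Then $\sum_j\E[|G_j|\1_{E_j}]\lesssim p\sqrt{\log(2k/p)}$.
\end{fact}
This follows from $|G_j|\le x+(|G_j|-x)_+$ with $x=\sqrt{2\log(2k/p)}$.

\section{Warm-up: From Estimation to Couplings and Flows}

Define
\[
\Lambda(\beta,\beta')=(d+1)\min_\Pi\max_{j\le d+1}\Pi[Z_j\ne Z'_j],
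\]
where $\Pi$ ranges over couplings of $P_\beta$ and $P_{\beta'}$. The minimum is attained, because the set of couplings is weakly compact and $\{z_j\ne z_j'\}$ is open. Up to scaling, $\Lambda$ is the distance $d^\infty_{\rm ENTRY}$ of \cite{LPRT}. Since $\E N\ge\Pr[N\ge1]\ge T$, we have $\Lambda\ge T$.

\paragraph{Couplings Determine the Optimal Error}
The next lemma is the two-point and minimum-distance argument of \cite{DL,LPRT,DDKLP}. We prove it because we cannot afford to lose a constant factor in the budget.

\begin{lemma}\label{lem:reduce}
In either model:
\begin{enumerate}[label=(\roman*)]
\item If $\Lambda(\beta,\beta')<\lambda$, there is an $\alpha>0$ such that every algorithm can be forced to have error at least $\Delta/2$ on $\beta$ or on $\beta'$, with probability at least $\frac12-(d+1)e^{-\alpha n}$.
\item Some estimator has error at most $\omega+o_\Pr(1)$, uniformly over $\|\beta\|\le b$ and over adversaries, where
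$\omega=\sup\{\|\beta-\beta'\|:\|\beta\|,\|\beta'\|\le b,\ \Lambda(\beta,\beta')\le\lambda\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Draw $n$ independent pairs $(Z,Z')$ from an optimal coupling. For erasures, reveal the entries on which the pair agrees. For replacements, reveal $Z$ or $Z'$ according to a fair coin. Under either hypothesis, an adversary can produce these data by sampling the partner of each example. It modifies each entry with probability at most $\eta'=\eta\Lambda/\lambda<\eta$, independently across samples. Let it do nothing if it would exceed its budget. By Hoeffding's inequality this has probability at most $(d+1)e^{-2(\eta-\eta')^2n}$ under each hypothesis. Outside these two events the algorithm receives the same input under both hypotheses, and its output is $\Delta/2$-far from one of them.

(ii) Consider all pairs $(\hat\beta,\hat S)$, where $\|\hat\beta\|\le b$ and $\hat S$ is a complete data set from which the adversary could have produced the input. Choose a pair that minimizes, up to $1/n$, the bounded-Lipschitz distance between $P_{\hat\beta}$ and the empirical law of $\hat S$. The true pair $(\beta,S)$ is a candidate. Its distance tends to $0$ in probability uniformly in $\beta$, because the maps $(X,\xi)\mapsto(X,y)$ are uniformly Lipschitz. Moreover, $S$ and $\hat S$ differ in at most $\lambda n/(d+1)$ entries of each coordinate.

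If the claim failed, there would be a deterministic sequence of such $(\beta,S,\hat\beta,\hat S)$ in which both distances tend to $0$ and $\|\beta-\hat\beta\|\ge\omega+\eps$. Along a subsequence, the regressors converge and the joint empirical laws of $(S,\hat S)$ converge weakly. By the portmanteau theorem, the limit is a coupling showing that the limiting regressors have $\Lambda\le\lambda$. This contradicts the definition of $\omega$.
\end{proof}

\paragraph{Using the Label's Budget}
Our constructions never change $y$. The label's budget is brought in at the end, as follows.

\begin{lemma}\label{lem:label}
Suppose some coupling has $y=y'$ and $\Pr[X_j\ne X_j']\le\lambda_1/d$ for all $j\le d$. Then $\Lambda\le\max\{\lambda_1,T\}$.
\end{lemma}
\begin{proof}
Use this coupling with probability $d/(d+1)$. Otherwise set $X=X'$ and couple the labels maximally, so that they differ with probability $T$.
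\end{proof}

\paragraph{Flows}
A \emph{flow} from $P$ to $P'$ is a finite measure $\pi$ on pairs whose marginals satisfy $\pi_1-\pi_2=P-P'$. We need the following coordinate-wise form of the standard equivalence between transshipment and transport.

\begin{lemma}\label{lem:flow}
For any flow $\pi$ between probability laws $P$ and $P'$, there is a coupling of them with $\Pr[Z_j\ne Z_j']\le\pi\{z_j\ne z_j'\}$ for all $j$.
\end{lemma}
\begin{proof}
Let $M=P+\pi_2=P'+\pi_1$, and start a Markov chain at $Z\sim P$. At a point $z$, it stops with probability $(\mathrm dP'/\mathrm dM)(z)$, and otherwise jumps according to $\pi(\cdot\mid z)$. Its sub-Markov kernel $Q$ satisfies $M=P+MQ$. So its occupation measure $\sum_{i\ge0}PQ^i$ is at most $M$, and the chain stops almost surely. The law of the final point $Z'$ is at most $P'$, and hence equals $P'$. The expected number of jumps that change coordinate $j$ is at most $\pi\{z_j\ne z'_j\}$.
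\end{proof}

\section{A Core Coupling That Changes One Coordinate}

Let $\ex(h)=6(1+h)e^{-1/h^2}$, with $\ex(0)=0$. Note that $\ex(h)\lesssim\min\{h,h^2,h^4\}$.

\begin{lemma}[Core coupling]\label{lem:core}
For all $k\ge1$, $s\in\R$ and $h>0$, there is a permutation-invariant coupling of $D_{k,s}$ and $D_{k,s+h}$ with $\E N\le1+\ex(h)$.
\end{lemma}

The lemma is in the spirit of Efron's monotonicity theorem \cite{Efron}, which for log-concave integer variables allows one to raise the sum by one unit by raising a single term. We first treat one coordinate.

\begin{claim}\label{cl:one}
Let $0<h\le1$, $0<p\le1$ and $s_0^2\ge1/2$. There is a coupling of $V\sim\cN(0,s_0^2)$ and $V'\sim\cN(ph,s_0^2)$ such that $-h\le V'-V\le2h$ and $\Pr[V'-V\notin\{0,h\}]\le pe^{-1/h^2}$.
\end{claim}
\begin{proof}
Let $\varphi$ and $\varphi_1(x)=\varphi(x-ph)$ be the two densities. Put
\[
J(x)=\sum_{i\ge0}(\varphi-\varphi_1)(x-ih)\ \ \text{for }x\le0,\qquad J(x)=\sum_{i\ge1}(\varphi_1-\varphi)(x+ih)\ \ \text{for }x>0.
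\]
Since $\varphi$ is monotone on each half-line, all terms are nonnegative. Replacing $p$ by $1$ increases them and makes the sums telescope. Hence $0\le J\le\varphi$.

Add $h$ to $V$ with probability $J(V)/\varphi(V)$. The result has density
\[
\varphi(x)-J(x)+J(x-h)=\varphi_1(x)+\Theta(x)\1_{(0,h]}(x),\qquad \Theta(x)=\sum_{i\in\mathbb Z}(\varphi-\varphi_1)(x+ih).
\]
By Poisson summation,
\[
|\Theta(x)|\le\frac1h\sum_{j\ne0}e^{-2\pi^2s_0^2j^2/h^2}\,|1-e^{2\pi\sqrt{-1}\,jp}|\le\frac{4\pi p}h\sum_{j\ge1}je^{-\pi^2j^2/h^2}\le\frac ph\,e^{-1/h^2}.
\]
Now couple the result maximally with $\varphi_1$. This last step moves points only within $(0,h]$, and does so with probability at most $pe^{-1/h^2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
A common random permutation provides the invariance. For $h\ge1$, use Fact~\ref{fact:old}. For $h<1$ we use induction on $k$, the case $k=1$ being trivial.

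For $k\ge2$, the first coordinates $V,V'$ have variance $1-1/k$, and their means differ by $ph$ with $p=1/k$. Couple them by Claim~\ref{cl:one}. The remaining coordinates are conditioned Gaussians whose sums differ by $h-(V'-V)$. If $V'=V$, couple them by induction. If $V'=V+h$, make them equal. Otherwise use Fact~\ref{fact:old}; in this case the conditional mean of $N$ is at most $2+2h\le4$.

Since $\E[V'-V]=ph$ and $V'-V\le2h$, we have $\Pr[V'\ne V]\ge p/2$. Therefore
\[
\E N\le1+(1-p/2)\,\ex(h)+3pe^{-1/h^2}\le1+\ex(h).\qedhere
\]
\end{proof}

All of these couplings are explicit, and depend measurably on their parameters.

\section{Proof of Theorem~\ref{thm:main}(a)}

\paragraph{The Hard Instances}
Fix an odd $m$ and an integer $\ell\ge1$ such that $k:=d-m\ell\ge d/2$ and $\Delta m\le b$. Split the covariates into a large block of size $k$ and $m$ small blocks of size $\ell$. Let $S$ and $W=(W_1,\dots,W_m)$ be the block sums, normalized to have variance $1$. Put
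\[
u=\frac{(1,\dots,1)}{\sqrt m},\qquad v_i=\frac{\Delta(2i-m)}{2\sqrt m}\quad(1\le i\le m),\qquad v'=v-\Delta u.
\]
Since $u^\top v=\Delta/2$, the vector $v'$ is the reflection of $v$ across $u^\perp$. Also $\|v\|\le\Delta m/2\le b/2$. With $a=\sqrt{b^2-\|v\|^2}$, define $\beta$ and $\beta'$ by
\[
\beta^\top X=aS+v^\top W,\qquad \beta'^\top X=aS+v'^\top W.
\]
Both have norm $b$, and their distance is $\Delta$. For $m=1$ these are the instances of \cite{DDKLP}, with unequal block sizes allowed. Let $\tau=\sqrt{a^2+\sigma^2}\ge(b+\sigma)/2$, let $\theta=\Delta/\tau$, and let $t=t(w)=u^\top w$.

Given the block sums and $y$, the blocks are independent conditioned Gaussians, with the same laws under both hypotheses. So any measure on pairs of triples $(S,W,y)$ can be \emph{lifted} to pairs of examples. We apply Lemma~\ref{lem:core} to each block whose sum differs, and use identical copies of the other blocks.

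Let $\mu,\mu'$ be the two laws of $(W,y)$, and let $\mu_0=\cN(0,I_m)\otimes\cN(0,\tau^2)$. We have $\int(\sqrt\mu-\sqrt{\mu'})^2\le D_{\rm KL}(\mu\|\mu')=\theta^2/2$. By Cauchy--Schwarz, for every function $F$,
\begin{equation}\label{eq:hell}
\int|F|\,|\mu-\mu'|\le\theta\,\big(\E_\mu F^2+\E_{\mu'}F^2\big)^{1/2}.
\end{equation}
In particular, $D_{\rm TV}(\mu,\mu')\le\theta$.

\subsection{A Coupling with No Excess}

\begin{proposition}\label{prop:exact}
If $2\sigma\le\Delta\le cb/d$, then the instance with $m=\ell=1$ has $\Lambda(\beta,\beta')=T$.
\end{proposition}
\begin{proof}
Here $W$ is a single covariate. The map $\Phi$ that changes its sign exchanges $P_\beta$ and $P_{\beta'}$. Let $Q=(P_\beta-P_{\beta'})_+$ and $Q'=(P_{\beta'}-P_\beta)_+=\Phi_*Q$. These measures are mutually singular, and each has mass $T\ge1/2$. Their $(W,y)$-marginals differ by $\mu-\mu'$, so the minimum of the two marginals has mass at least $T-\theta$.

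Draw $(W,y)$ from this minimum, draw $S$ and $S'$ from the conditional laws of $Q$ and $Q'$, and lift. This gives a measure on pairs whose marginals are at most $Q$ and $Q'$. The pairs differ only in the large block, and $S\ne S'$ almost everywhere. If $\xi,\xi'$ are the two noise values, then $a(S'-S)=\Delta W+\xi-\xi'$. So the pairs with $N\ge2$ have mass at most
\[
\int\ex\big(\sqrt k\,|S-S'|\big)\lesssim d\int(S-S')^2\lesssim\frac{d(\Delta^2+\sigma^2)}{b^2}.
\]
Discard them. For small $c$, the remaining mass is at least $T-1/(2d)\ge T(1-1/d)$. Scale it down to exactly $T(1-1/d)$. Then average it with its image under $(z,z')\mapsto(\Phi z',\Phi z)$, and call the result $\pi$. We have $\pi_1\le Q$ and $\pi_2=\Phi_*\pi_1$. Each of the $d-1$ coordinates of the large block is changed on mass $T/d$.

To complete $\pi$ to a coupling, leave $\min(P_\beta,P_{\beta'})$ in place, and send $Q-\pi_1$ to $Q'-\pi_2$ by $\Phi$. This changes only $W$, on mass $T/d$. Lemma~\ref{lem:label} now gives $\Lambda\le T$.
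\end{proof}

\subsection{Splitting the Reflection}

Let $u_{\le i}$ be $u$ with all but its first $i$ entries set to zero, and let $u_{>i}=u-u_{\le i}$. Define
\[
w^{(i)}=w-2t(w)\,u_{\le i},\qquad 0\le i\le m.
\]
This path leads from $w$ to its reflection, changing one entry at a time. We have $t(w^{(i)})=(1-2i/m)\,t(w)$. Since $m$ is odd, each map $w\mapsto w^{(i)}$ is invertible. The coefficients $v_i$ were chosen so that
\begin{equation}\label{eq:ramp}
v^\top w^{(i-1)}-v'^\top w^{(i)}=\Delta\Big(1-\frac{2(i-1)}m\Big)t(w)+\frac{2v_i'}{\sqrt m}\,t(w)=0.
\end{equation}

Under $\beta$, the law of $S$ given $(W,y)=(w,y)$ is $K_{w,y}=\cN\big(a(y-v^\top w)/\tau^2,\ \sigma^2/\tau^2\big)$. Under $\beta'$ it is $K'_{w,y}$, defined with $v'$ in place of $v$. Their total variation distance is at most $1-\ov(t)$, where $\ov(t)=\Pr[|\xi|>\Delta|t|/2]$. Note that $\E\,\ov(G)=\gamma$. If we couple them maximally and lift, the expected number of changed coordinates is at most
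\[
A(t)=1-\ov(t)+A_1(t),\qquad A_1(t)=\E\,\ex\big(\sqrt k\,|S-S'|\big).
\]
In a maximal coupling of two Gaussians of equal variance, $S-S'$ has constant sign. So $\E|S-S'|$ is the difference of the means, which is at most $\theta|t|$. Using $\ex(h)\lesssim h$ and $\ex(h)\lesssim h^4$ in turn, we get
\begin{equation}\label{eq:A1}
A_1(t)\lesssim\sqrt d\,\theta|t|,\qquad A_1(t)\lesssim d^2(\theta|t|+\sigma/\tau)^4.
\end{equation}

\begin{lemma}\label{lem:path}
Let $p\ge0$ and $\nu=(\mu-\mu')_++p\mu_0$. Let $\nu_i$ be the image of $\nu$ under $(w,y)\mapsto(w^{(i)},y)$, and let $\Gamma=\sum_{i=0}^{m-1}\nu_i/\mu$. There is a coupling with $y=y'$ in which each covariate differs with probability at most
\[
\frac1k\,\E_\mu\big[|1-\Gamma|\,A(t)\big]\ \ \text{(large block)},\qquad \frac1\ell\int\Big(1+\ex\big(2|t|\sqrt{\ell/m}\big)\Big)\dd\nu\ \ \text{(small blocks)}.
\]
\end{lemma}
\begin{proof}
The reflection exchanges $\mu$ and $\mu'$ and fixes $\mu_0$. Hence $\nu_0-\nu_m=\mu-\mu'$, and
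\[
\zeta:=(1-\Gamma)\mu=\mu-\sum_{i=0}^{m-1}\nu_i=\mu'-\sum_{i=1}^m\nu_i.
\]
By \eqref{eq:ramp}, $K_{w^{(i-1)},y}=K'_{w^{(i)},y}$. We can therefore move $\nu_{i-1}K$ to $\nu_iK'$ by changing only $W_i$. This shifts the unnormalized sum of block $i$ by $2|t(w)|\sqrt{\ell/m}$, where $w$ is the start of the path.

Next move $\zeta_+K$ to $\zeta_+K'$, and $\zeta_-K'$ to $\zeta_-K$, by the maximal couplings. These moves change only $S$. Summed over all moves, the first marginal minus the second is
\[
\sum_{i=1}^m(\nu_{i-1}K-\nu_iK')+\zeta K-\zeta K'=\mu K-\mu'K'.
\]
After lifting we thus have a flow from $P_\beta$ to $P_{\beta'}$. Within each block, its changes are spread evenly over the coordinates. Apply Lemma~\ref{lem:flow}.
\end{proof}

The case $m=1$ recovers the lower bounds of \cite{DDKLP} away from the threshold.

\begin{proposition}\label{prop:basic}
For $0<\Delta\le b$, there are regressors of norm $b$ at distance $\Delta$ with $\Lambda\le2T+C\sqrt d\,\Delta/(b+\sigma)$.
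\end{proposition}
\begin{proof}
Take $m=1$, $\ell=\lfloor d/2\rfloor$ and $p=0$, so that $0\le\Gamma\le1$. By \eqref{eq:A1}, the first bound in Lemma~\ref{lem:path} is at most $(2/d)(T+C\sqrt d\,\theta)$. By \eqref{eq:hell}, the second is $O(\theta/\sqrt\ell)$. Apply Lemma~\ref{lem:label}.
\end{proof}

For larger $m$, we need to know that the paths do not pile up.

\begin{claim}\label{cl:gram}
Let $w\sim\cN(0,I_m)$, and let $f_i$ be the density of $w^{(i)}$ relative to $\cN(0,I_m)$. Then $\E\big(\sum_{i=0}^{m-1}f_i(w)\big)^2\lesssim m^2$.
\end{claim}
\begin{proof}
The covariance of $w^{(i)}$ is $I+M_i$, where $M_i=-2(u_{\le i}u_{>i}^\top+u_{>i}u_{\le i}^\top)$. As $m$ is odd, $\|M_i\|=2\sqrt{i(m-i)}/m<1$. A Gaussian integral then gives $\E f_if_j=\det(I-M_iM_j)^{-1/2}$.

Let $i\le j$ and $x=4i(m-j)/m^2$. The matrix $M_iM_j$ has rank at most $2$ and trace $2x$, and it maps $u_{\le i}$ to $xu_{\le i}$. So its eigenvalues are $x,x$ and zeros, and
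\[
\E f_if_j=\frac1{1-x}=\frac{m^2}{(m-2i)^2+4i(j-i)}.
\]
Terms with $i\le m/4$ are at most $4$. The diagonal terms sum to $O(m^2)$, because $m-2i$ runs over distinct odd integers. Each remaining term is at most $m^2|m-2i|^{-1/2}(m(j-i))^{-3/4}$. These sum to $O(m^2\cdot m^{1/2}\cdot m^{-3/4}\cdot m^{1/4})=O(m^2)$.
\end{proof}

\begin{proposition}\label{prop:ramp}
Let $0<\eps\le\eps_0$, where $\eps_0$ is a small absolute constant. Suppose that
\[
2\sigma\le\Delta\le c\,b\sqrt{\eps/d}\,/\log^2(1/\eps).
\]
Then there are regressors of norm $b$ at distance $\Delta$ with $\Lambda\le1-\gamma/2+C\eps^2$.
\end{proposition}
\begin{proof}
\emph{Parameters.} Let $B=6\sqrt{\log(1/\eps)}$ and $\ell=\lfloor\sqrt{\eps d}/(3B^2)\rfloor$. If $\ell=0$, then $\Delta\lesssim cb/d$ and Proposition~\ref{prop:exact} applies. Otherwise choose an odd $m\in[4B^4\ell,6B^4\ell]$, and let $q=\ell/d$. For small $c$ we have $\Delta\le bq/(2B^2)$. It follows that
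\[
mq\le\eps,\qquad\theta\le q/B^2,\qquad\|v\|\le\eps\tau/B^2,\qquad d\theta^2\le\eps.
\]
In particular $k\ge d/2$ and $\Delta m\le b$. Put $\lambda_0=1-\gamma/2$. The mass of $(\mu-\mu')_+$ is at most $\theta\le q/2$. So we can choose $p\in[0,q]$ such that $\nu$ has mass exactly $\lambda_0q$.

\emph{Typical paths.} Let $\mathcal G=\{|t|\le B,\ |v^\top w|\le B\|v\|,\ |y|\le B\tau\}$. Its complement has probability at most $6\eps^9$ under each of $\mu,\mu',\mu_0$. By \eqref{eq:hell} and Cauchy--Schwarz,
\begin{equation}\label{eq:bad}
\int_{\mathcal G^c}(1+|t|)\dd\nu\lesssim q\eps^2.
\end{equation}
For $(w,y)\in\mathcal G$ and every $i$, we have $|v^\top w^{(i)}|\le3B\|v\|\le3\eps\tau/B$. Hence
\[
\log\frac\mu{\mu_0}(w^{(i)},y)=\frac{y\,v^\top w^{(i)}}{\tau^2}-\frac{(v^\top w^{(i)})^2}{2\tau^2}=O(\eps),
\]
and $\mu/\mu_0\in[1/2,2]$ along the whole path. Taking $i=m$ shows that $\mu'/\mu_0\le2$ on $\mathcal G$. Also, on $\mathcal G$,
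\[
\Big|\log\frac\mu{\mu'}\Big|=\frac{\Delta|t|}{\tau^2}\,\Big|y-\frac{(v+v')^\top w}2\Big|\le2\theta B^2\le2q.
\]
Thus $\nu\le5q\mu_0$ on $\mathcal G$.

Write $\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_1$ comes from the paths that start in $\mathcal G$. Then $\Gamma_1\mu\le5q(\sum_{i<m}f_i)\mu_0$, and $\mu\ge\mu_0/2$ wherever $\Gamma_1>0$. Claim~\ref{cl:gram} gives
\[
\E_\mu\Gamma_1^2\lesssim q^2m^2\le\eps^2.
\]
Moreover $A(t)\lesssim1+|t|$, and $|t|$ never exceeds its initial value along a path. So \eqref{eq:bad} gives $\E_\mu[\Gamma_2(1+A)]\lesssim mq\eps^2\le\eps^2$.

\emph{Small blocks.} On $\mathcal G$ we have $2|t|\sqrt{\ell/m}\le1/B$, and $\ex(1/B)\le\eps^2$. Off $\mathcal G$ we use $\ex(h)\lesssim h$ and \eqref{eq:bad}. The second bound in Lemma~\ref{lem:path} is therefore at most $(\lambda_0q+Cq\eps^2)/\ell=(\lambda_0+C\eps^2)/d$.

\emph{Large block.} For $x\ge0$ and $z\in[0,1]$,
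\[
|1-x|(1-z)\le(1-x+x^2)(1-z)\le1-x-\frac z2+\frac32x^2.
\]
We apply this with $x=\Gamma_1$ and $z=\ov(t)$. Since $\sigma\le\Delta$, \eqref{eq:A1} gives $(\E_\mu A_1^2)^{1/2}\lesssim d^2\theta^4\le\eps^2$. Also $\E_\mu\Gamma_1\ge m\lambda_0q-C\eps^2$. Consequently,
\begin{align*}
\E_\mu[|1-\Gamma|A]&\le\E_\mu[|1-\Gamma_1|(1-\ov)]+\E_\mu[(1+\Gamma_1)A_1]+\E_\mu[\Gamma_2A]\\
&\le1-m\lambda_0q-\gamma/2+C\eps^2=\lambda_0k/d+C\eps^2.
\end{align*}
So every covariate differs with probability at most $(\lambda_0+C\eps^2)/d$. As $T\le\lambda_0$, Lemma~\ref{lem:label} completes the proof.
\end{proof}

\subsection{Combining the Regimes}

Let $r=r(\rho/L^2)$, which we may assume is positive. By Lemma~\ref{lem:reduce}(i), it suffices to find regressors of norm $b$ with $\Delta\gtrsim r$ and $\Lambda<\lambda$. Fix small constants $c_1,c_2,c_3$, in this order, each small enough in terms of the earlier ones.

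\emph{Case 1: $\lambda\notin[1/2,3]$ or $r\le2\sigma/c_2$.} Take $\Delta=c_3r$. Then $\Delta\le b$, and the second term in Proposition~\ref{prop:basic} is less than $\lambda/3$. We also have $T\le\lambda/3$. This is trivial if $\lambda>3$. If $\lambda<1/2$, it follows from \eqref{eq:tv} and $r\le2\lambda\sigma$. Otherwise it follows from \eqref{eq:tv} and $r\le2\sigma/c_2$. Hence $\Lambda<\lambda$.

\emph{Case 2: $\lambda\in[1/2,3]$ and $r>2\sigma/c_2$.} Take $\Delta=c_2r>2\sigma$. Then $\sigma\le b$, and so $\Delta\le6c_2b\rho/(\sqrt d\,L^2)$. If $\lambda<1$, then $\gamma\ge\sigma/\Delta\ge4(1-\lambda)$. Thus, for all $\lambda$ in this case,
\[
\lambda\ge1-\gamma/2+\kappa,\qquad\text{where }\kappa=(\lambda-1)_++\gamma/4.
\]
Here $\kappa>0$, because $r>0$ and $(\lambda,\sigma)\ne(1,0)$.

If $\rho=d^{-1/2}$, then $\Delta\le6c_2b/d$, and Proposition~\ref{prop:exact} gives $\Lambda=1-\gamma<\lambda$. Otherwise $\rho^4\le\lambda-1$ or $\rho^5\le\sigma\sqrt d/b$. In the latter case $\gamma\ge\sigma/\Delta\ge\rho^4/(6c_2)\ge4\rho^4$. Either way $\kappa\ge\rho^4$. Apply Proposition~\ref{prop:ramp} with $\eps=c_1\rho^2$. Its hypothesis holds because $\log(1/\eps)\le L\cdot2\log(1/c_1)$ and $c_2$ is small. We get $\Lambda\le1-\gamma/2+Cc_1^2\rho^4<\lambda$. \qed

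\section{Proof of Theorem~\ref{thm:main}(b)}

By Lemma~\ref{lem:reduce}(ii), we must bound $\Delta$ under the assumptions $\|\beta\|,\|\beta'\|\le b$ and $\Lambda(\beta,\beta')\le\lambda$. Fix a coupling in which each coordinate differs with probability at most $\bar\eta=\lambda/(d+1)$.

We begin with the coordinate-wise bound that underlies algorithm $\mathcal A_2$ of \cite{DDKLP}.

\begin{lemma}\label{lem:inf}
We have $\|\beta-\beta'\|_\infty\le9\bar\eta(b+\sigma)$.
\end{lemma}
\begin{proof}
Let $s\ge s'$ be the standard deviations of $y$ and $y'$, after exchanging the regressors if necessary. If $s'=0<s$, then $\bar\eta\ge1$ and the claim is trivial. Otherwise, comparing the events $|y|\le s'$ and $|y'|\le s'$ gives $\bar\eta\ge\Pr[s'/s<|G|\le1]\ge0.48(1-s'/s)$. Next, $\Pr[X_jy>0]=\frac12+\frac1\pi\arcsin(\beta_j/s)$, and likewise for $\beta'$. These two probabilities differ by at most $2\bar\eta$, so $|\beta_j/s-\beta_j'/s'|\le2\pi\bar\eta$. Hence $|\beta_j-\beta_j'|\le2\pi\bar\eta s+(s-s')\le9\bar\eta s$.
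\end{proof}

The next proposition is the converse to Proposition~\ref{prop:ramp}.

\begin{proposition}\label{prop:upper}
There is an absolute constant $\kappa_0\in(0,1)$ with the following property. If $\max\{\lambda-1,\ \sigma/\Delta,\ d^{-2}\}\le\kappa\le\kappa_0$, then $\Delta\lesssim\kappa^{1/4}\log(1/\kappa)\,b/\sqrt d$.
\end{proposition}
\begin{proof}
Scale so that $b=1$. Then $\sigma\le2\kappa\le1$ and $\bar\eta\le2/d$. By \eqref{eq:tv}, $\E(N-1)_+\le\lambda-T\le3\kappa$. Hence
\begin{equation}\label{eq:multi}
\E[N\1_{N\ge2}]\le6\kappa.
\end{equation}

\emph{Normalization.} Let $\bar\beta=(\beta+\beta')/2$ and $u=(\beta-\beta')/\Delta$. By changing the signs of covariates, assume that $\bar\beta_j\ge0$ for all $j$. Split $u=u_+-u_-$ into its positive and negative parts. By exchanging the regressors, assume that $a:=\|u_+\|\ge\|u_-\|$, so that $a\ge1/\sqrt2$. Put $t(x)=u^\top x$ and $U(x)=u_+^\top x/a$. Primes will denote values at the second point of the coupling. Thus
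\begin{equation}\label{eq:labels}
y=\bar\beta^\top X+\Delta t/2+\xi,\qquad y'=\bar\beta^\top X'-\Delta t'/2+\xi'.
\end{equation}
Let $\mathcal L=\log(1/\kappa)$, $B=4\sqrt{\mathcal L}$ and $q=M\sqrt\kappa$, where $M\ge1$ is a constant chosen at the end. Define $R$ by $\Pr[G>R]=q$. We take $\kappa_0$ small in terms of $M$, so that $R$ is large and $\sqrt{\mathcal L}/2\le R\le\sqrt{\mathcal L}$. The constants $C$ below do not depend on $M$.

\emph{The test function.} Let $\chi$ be truncation to $[-B,B]$. Let $\tilde U$ and $\tilde t$ be $U$ and $t$ evaluated at $(\chi(x_j))_{j\le d}$. Call $x$ \emph{regular} if $|\tilde U-U|\le1/R$ and $|\tilde t-t|\le1/R$. The variables $X_j-\chi(X_j)$ are independent and centered, with variance at most $e^{-B^2/2}=\kappa^8$. By Chebyshev's inequality, $X$ is regular except with probability $\kappa^2$.

By Lemma~\ref{lem:inf}, $\|u\|_\infty\le36/(d\Delta)$. So changing one covariate changes $\tilde U$ and $\tilde t$ by at most $J:=108B/(d\Delta)$. If $J>1/R$, then $\Delta\lesssim\mathcal L/d\le\kappa^{1/4}\mathcal L/\sqrt d$ and we are done. Assume from now on that $J\le1/R$.

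If $\kappa\ge d^{-2/3}$, let $H=\emptyset$. Otherwise let $H$ index the $\lfloor\sqrt\kappa\,d\rfloor$ largest entries of $\bar\beta$. With $\psi(z)=\min\{1,z_+\}$, define
\[
g(x)=\psi\big(R(\tilde U-R)+2\big)\,\psi(R\tilde t-3),\qquad s=y-\sum_{j\in H}\bar\beta_jx_j,\qquad f=(B+\chi(s))\,g(x).
\]
We estimate $D=\E f(Z)-\E f(Z')$ in two ways.

\emph{Lower bound on $D$, from the marginals.} With $s_0=\sum_{j\notin H}\bar\beta_jX_j+\xi$, we have
\[
D=\E\big[g(X)\big(\chi(s_0+\Delta t/2)-\chi(s_0-\Delta t/2)\big)\big].
\]
The variables $s_0\pm\Delta t/2$ have variance at most $3$. So, outside an event of probability $C\kappa^2$, the point $X$ is regular and neither variable is truncated. The integrand then equals $\Delta tg$, which is nonnegative. It is at least $\Delta R/\sqrt2$ when $U\ge R$ and $u_-^\top X\le0$, an event of probability at least $q/2$. On the exceptional event the integrand is at most $\Delta|t|$ in absolute value, so that event contributes $O(\Delta\kappa)$. Therefore
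\begin{equation}\label{eq:gain}
D\ge\Delta Rq/3.
\end{equation}

\emph{Upper bound on $D$, from the coupling.} We have
\begin{equation}\label{eq:split}
D\le2B\,\E\big(g(X)-g(X')\big)_++\E|\chi(s)-\chi(s')|.
\end{equation}
Consider the first term. We always have $|g(X)-g(X')|\le2RJN$. Suppose that $N=1$, that $X$ and $X'$ are regular, and that $|\xi|,|\xi'|\le\Delta/(2R)$. By Chebyshev's inequality, the last two conditions fail with probability at most $C\kappa$.

Suppose also that $g(X)>g(X')$. Then the changed coordinate is a covariate $j$, and $y=y'$. Since $g(X)>0$, we have $\tilde t>3/R$ and $\tilde U>R-2/R$. Hence $t>2/R$ and $t'>1/R$. Now \eqref{eq:labels} gives
\[
\bar\beta_j(X_j'-X_j)=\Delta(t+t')/2+\xi-\xi'>0.
\]
So $X_j'>X_j$, and thus $\tilde U'\ge\tilde U$. The decrease in $g$ must then come from its second factor, which forces $\tilde t'<4/R$. We conclude that $U'\ge R-3/R$ and $t'\le5/R$. It follows that
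\[
u_-^\top X'=aU'-t'\ge a(R-11/R).
\]
The variable $u_-^\top X'$ is independent of $U'$, and its standard deviation is at most $a$. So this situation has probability at most $\Pr[G\ge R-11/R]^2\le Cq^2$. Together with \eqref{eq:multi}, this gives
\begin{equation}\label{eq:loss1}
2B\,\E\big(g(X)-g(X')\big)_+\le CBRJq^2\le\frac{CM^2\mathcal L^{3/2}\kappa}{d\Delta}.
\end{equation}

For the second term of \eqref{eq:split}, we claim that
\begin{equation}\label{eq:loss2}
\E|\chi(s)-\chi(s')|\le C\sqrt{\mathcal L}\,\big(\kappa^{3/4}/\sqrt d+\Delta\sqrt\kappa\big).
\end{equation}
If $\kappa\ge d^{-2/3}$, then $s=y$, and the left side is at most $2B\bar\eta\le4B\kappa^{3/4}/\sqrt d$. Otherwise $\log d\lesssim\mathcal L$, and $\bar\beta_j\le(\sqrt\kappa\,d)^{-1/2}$ for $j\notin H$. We have $s=s'$ unless the label or a covariate in $H$ changes. That event has probability at most $(|H|+1)\bar\eta\le4\sqrt\kappa$. On it we use
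\[
s-s'=\sum_{j\notin H}\bar\beta_j(X_j-X_j')+\big(\Delta(t+t')/2+\xi-\xi'\big),
\]
where the sum vanishes unless $N\ge2$. By \eqref{eq:multi} and Fact~\ref{fact:tail}, the sum contributes at most $C(\sqrt\kappa\,d)^{-1/2}\kappa\sqrt{\mathcal L}$. By Fact~\ref{fact:tail} and $\sigma\le\Delta$, the rest contributes at most $C\Delta\sqrt{\kappa\mathcal L}$. This proves \eqref{eq:loss2}.

\emph{Conclusion.} Combine \eqref{eq:gain}--\eqref{eq:loss2} and divide by $\sqrt{\kappa\mathcal L}$ to get
\[
\frac{M\Delta}6\le C\Delta+\frac{C\kappa^{1/4}}{\sqrt d}+\frac{CM^2\mathcal L\sqrt\kappa}{d\Delta}.
\]
Choosing $M=12C$ yields $\Delta\lesssim\kappa^{1/4}\sqrt{\mathcal L/d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Clearly $\Delta\le2b$. If $\lambda<1$, then $T\le\lambda$ and \eqref{eq:tv} give
\[
\Delta\le2\sigma\tan(\pi\lambda/2)\le\pi\lambda\sigma/(1-\lambda).
\]
It remains to show that $\Delta\lesssim\lambda(b+\sigma)\rho L/\sqrt d$. If $\rho^4>\kappa_0$, this follows from Lemma~\ref{lem:inf}. So assume that $\rho^4\le\kappa_0$. Then $\lambda-1\le\rho^4$, $d^{-2}\le\rho^4$ and $\sigma\le\rho^5b/\sqrt d$.

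If $\lambda\le1/2$, then $\Delta\le2\pi\lambda\sigma\le2\pi\lambda\rho b/\sqrt d$. If $\lambda>1/2$, we may assume that $\Delta\ge\rho b/\sqrt d$. Then $\sigma/\Delta\le\rho^4$, and Proposition~\ref{prop:upper} applies with $\kappa=\rho^4$.
\end{proof}

\appendix
\section{Additional Results and Discussion}

\subsection{An Efficient Estimator below the Erasure Threshold}

\begin{proposition}\label{prop:lad}
In the erasure model, let $\lambda<1$ and $n\ge Cd/(1-\lambda)^4$. With probability at least $0.99$, least absolute deviations regression on the complete samples has error at most $8\sigma/(1-\lambda)$.
\end{proposition}
\begin{proof}
The set $I$ of complete samples has size at least $(1-\lambda)n\ge d$. If $\sigma=0$, these samples almost surely determine $\beta$. Let $\sigma>0$ and $r_0=8\sigma/(1-\lambda)$. For $\|\delta\|=r_0$, put
\[
D_i=|\xi_i-\delta^\top X^{(i)}|-|\xi_i|\ge|\delta^\top X^{(i)}|-2|\xi_i|.
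\]
The density of $|\delta^\top X^{(i)}|$ is at most $2/(\sqrt{2\pi}\,r_0)$. Hence
\[
\E(\sigma-D_i)_+\le\frac{\E(\sigma+2|\xi|)^2}{\sqrt{2\pi}\,r_0}\le\frac{(1-\lambda)\sigma}2.
\]
The function $(\sigma-D_i)_+-\sigma$ is $1$-Lipschitz in $\delta^\top X^{(i)}$ and vanishes at $0$. By symmetrization and contraction, its average over all $n$ clean samples is within $O(r_0\sqrt{d/n})\le(1-\lambda)\sigma/4$ of its mean, for all $\|\delta\|=r_0$, with probability $0.99$. On this event,
\[
\sum_{i\in I}D_i\ge|I|\sigma-\sum_{i=1}^n(\sigma-D_i)_+>0.
\]
So the convex objective is larger on the sphere of radius $r_0$ around $\beta$ than at its center. All of its minimizers therefore lie inside that sphere.
\end{proof}

For $\lambda\in[1/2,1)$, this matches Theorem~\ref{thm:main}(a) whenever the middle term of $r(\rho/L^2)$ is the smallest. In particular, the erasure side of our separation is attained in polynomial time with $O(d)$ samples.

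\subsection{Related Work}

\paragraph{Comparison with \cite{DDKLP} and \cite{LPRT}}
Liu, Park, Rekatsinas and Tzamos \cite{LPRT} introduced coordinate-wise coupling distances for mean estimation. They also observed that, for data in a subspace, erasures can be tolerated at twice the rate of replacements. From \cite{DDKLP} we take the regression problem, the use of block sums, the two-block instances and Fact~\ref{fact:old}. The new ingredients are Lemma~\ref{lem:core}, the couplings of Propositions~\ref{prop:exact} and~\ref{prop:ramp}, and the converse in Proposition~\ref{prop:upper}. Flipping a sign to absorb the mass that a shift cannot carry, as in Proposition~\ref{prop:exact}, is an idea from lifted Metropolis samplers \cite{Gus,DHN}.

\paragraph{Cellwise Breakdown}
Raymaekers and Rousseeuw \cite{RR} show that regression estimators with an exact-fit property break down at a cellwise fraction of about $1/(d+1)$. Their argument moves every sample onto a hyperplane by editing one cell. It restricts the estimator, and the edited data need not look Gaussian. Our lower bounds hold for every estimator, so the edited data must follow a second Gaussian model exactly. This constraint is the source of the critical exponents.

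\paragraph{Realizable Contamination}
Recent work studies regression when only a fraction of the samples is subject to arbitrary missingness \cite{MVBWS,VPHK,CKK}. That model gives the adversary no per-coordinate budget, and its rates are not comparable to ours.

\subsection{Open Problems}

The correct power of $L$ near the threshold remains open. We also do not know whether the rate $r(\rho L)$ can be attained in polynomial time near the threshold, or how many samples it requires.

\end{document}
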